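\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theointro}{Theorem}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ens}{\mathrm{FS}^{ens}}
\newcommand{\pr}{\mathrm{rk}_{\mathrm{prod}}}

\title{Commensurations of subgroups of $\Out(F_N)$ via limit trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horbez and Wade proved that the abstract commensurator of a twist-rich subgroup of $\Out(F_N)$, $N\ge4$, is its relative commensurator, and that the same holds for $\IA_3$ and for subgroups of $\Out(F_3)$ containing a power of every Dehn twist. We give a short proof of these results. It uses no hyperbolic $\Out(F_N)$-graph, no train tracks and no earlier rigidity theorem. Its main inputs are classical facts about actions of free groups on $\R$-trees, and Nielsen's generators for $\Aut(F_N)$.
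\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The \emph{abstract commensurator} $\Comm(\Gamma)$ of a group $\Gamma$ consists of the isomorphisms between its finite-index subgroups, two of them being identified when they coincide on a subgroup of finite index. If $\Gamma$ lies in a group $G$, its \emph{relative commensurator} $\Comm_G(\Gamma)$ consists of those $g\in G$ for which $\Gamma\cap g\Gamma g^{-1}$ has finite index in $\Gamma$ and in $g\Gamma g^{-1}$. Conjugation defines a homomorphism $\Comm_G(\Gamma)\to\Comm(\Gamma)$.

Ivanov \cite{Iva} showed that, outside a few small cases, an extended mapping class group is its own abstract commensurator. Farb and Handel \cite{FH} did the same for $\Out(F_N)$ with $N\ge4$. Horbez and Wade \cite{HW} then treated $N=3$, together with many subgroups of infinite index, such as the kernel $\IA_N$ of $\Out(F_N)\to\GL_N(\Z)$. We give a simpler proof of their results, in the following form.

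\begin{theointro}\label{thm:1}
Let $N\ge4$, and let $\Gamma\subseteq\Out(F_N)$ be a subgroup with the following property.
\begin{itemize}
\item[$(*)$] For every basis $x_1,\dots,x_N$, the elements $w\in\langle x_1,x_2\rangle$ such that $\Gamma$ contains the outer class of the transvection $x_N\mapsto wx_N$ form a nonabelian group.
\end{itemize}
Then each isomorphism between finite-index subgroups of $\Gamma$ is induced by conjugation in $\Out(F_N)$, and $\Comm_{\Out(F_N)}(\Gamma)\to\Comm(\Gamma)$ is an isomorphism.
\end{theointro}

\begin{theointro}\label{thm:2}
The same conclusions hold for $N=3$ if $\Gamma=\IA_3$, or if $\Gamma$ contains a power of every Dehn twist.
\end{theointro}

The transvections in $(*)$ are Dehn twists, so $(*)$ holds if $\Gamma$ contains a power of every Dehn twist. It also holds if $\Gamma$ contains a term of the Andreadakis--Johnson filtration, since $w$ can then be any element deep enough in the lower central series of $\langle x_1,x_2\rangle$. For a twist-rich subgroup in the sense of \cite{HW}, it follows from Hypothesis $(H_2)$ of that paper, applied to a rose with $N-2$ petals. Thus Theorem~\ref{thm:1} contains \cite[Theorems~1 and~10.1]{HW}, and Theorem~\ref{thm:2} is \cite[Theorem~2]{HW}.

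The proof in \cite{HW} relies on the hyperbolicity of relative free factor graphs, the description of their boundaries and of their bounded orbits, and an analysis of stabilizers of arational trees. It also needs the aperiodicity theorems of Handel and Mosher, and the rigidity theorems of Bridson--Vogtmann \cite{BV} and Pandit \cite{Pan}. The later work of Hensel, Horbez and Wade \cite{HHW} takes results of \cite{HW} as input. (For $N\ge4$ it covers all injective homomorphisms to $\Out(F_N)$, which we do not consider.) None of these results is used here.

\paragraph*{Strategy of proof.}
The main task is to show that a direct product of $2N-4$ nonabelian free groups in $\Out(F_N)$ is essentially a group of transvections. We look at the $\R$-trees that arise as limits of one factor. The other factors act on these trees by homeomorphisms. If some limit tree is not simplicial, the other factors essentially fix a nonabelian subgroup of $F_N$ that acts nontrivially on it. An index count shows that this can happen at most $N-1$ times, and $N-1<2N-4$ for $N\ge4$. A small variation handles $N=3$. So some factor has only simplicial limit trees. Baire's theorem then yields an invariant splitting, and we finish by induction on $N$.

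It follows quickly that a commensuration permutes the nonseparating free splittings and induces an automorphism of the graph $\ens$ of \cite{HW}. We compute the automorphisms of this graph directly, using Nielsen moves.

\paragraph*{Sources of the ideas.}
The passage through a rigid graph is Ivanov's method. The graph $\ens$ and the use of direct products (suggested by Bridson) come from \cite{HW}. Theorem~\ref{thm:products} is a weak form of the classification of Bridson and Wade \cite{BW}, whose proof starts from \cite[Theorem~6.1]{HW}. Lemma~\ref{lem:paulin} is an observation of Paulin \cite{Pau97}. The fixed subgroup in Lemma~\ref{lem:wild} is found as in an argument of Guirardel and Levitt reported in \cite[Section~5.2]{HW}. Lemma~\ref{lem:baire} plays the role that stationary measures play in \cite{Hor16}, and Lemma~\ref{lem:count} is close to the bound on chains of actions in \cite[Section~5.4.4]{Hor}. Recognizing roses by their links and propagating along Nielsen moves follows the pattern of \cite{BV,Pan}. Our contribution is mainly to combine these ideas in the counting argument of Proposition~\ref{prop:splitting}, and to give the direct proofs in Sections~\ref{sec:graph} and~\ref{sec:twists}.

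\paragraph*{Organization of the paper.}
Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:graph} deals with the graph, and Sections~\ref{sec:limit} and~\ref{sec:products} with direct products. Sections~\ref{sec:twists} and~\ref{sec:edges} show that a commensuration acts on the vertices and preserves the edges of the graph. Section~\ref{sec:conclusion} puts the pieces together.

\section{Background on splittings and trees}\label{sec:background}

\emph{We fix notation for twists and list the facts about trees that we need. Throughout the paper, $N\ge3$.}

\subsection{Splittings and twists}

A \emph{splitting} is a minimal action on a simplicial tree with no vertex of valence $2$, up to equivariant isomorphism. It is \emph{free} if it is not a point and its edge stabilizers are trivial. We write $\Stab^0(S)$ for the group of outer automorphisms that preserve $S$ and act trivially on the quotient graph. We use two facts from \cite[Sections~2--4]{Lev05}.
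\begin{enumerate}[(S1)]
\item If all edge stabilizers of $S$ are maximal cyclic subgroups of $F_N$, then restriction to the vertex groups, $\Stab^0(S)\to\prod_{v\in S/F_N}\Out(G_v)$, has abelian kernel.
\item If $S$ is the Bass--Serre tree of $F_N=A\ast B$, then $\Stab^0(S)\cong\Aut(A)\times\Aut(B)$.
\end{enumerate}
Recall also that in a tree with trivial arc stabilizers, a subgroup whose elements are all elliptic fixes a point.

A decomposition $F_N=A\ast\langle t\rangle$ defines a free splitting $S$, with an edge from the coset $gA$ to the coset $gtA$ for each $g\in F_N$. We call $S$ a \emph{loop splitting}. It is determined by the conjugacy class of $A$. The elements of $\Stab^0(S)$ are those having a representative $\alpha$ with $\alpha(A)=A$ and $\alpha(t)\in AtA$.

For $u\in A$, let $L_t(u)$ and $R_t(u)$ be the outer classes of the automorphisms that fix $A$ pointwise and send $t$ to $ut$ and to $tu$ respectively. We call the free groups $L_t(A)$ and $R_t(A)$ the two \emph{twist groups} of $S$. If $K$ is one of them, $K^*$ denotes the other. Both are normal in $\Stab^0(S)$, and the other elements of $\Stab(S)$ exchange them. The kernel of $\Stab^0(S)\to\Out(A)$ is $K\times K^*$. Since $R_t(A)=L_{t^{-1}}(A)$, statements about left twists apply to right twists.

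Each $\phi\in\Stab^0(S)$ has a unique representative that preserves $A$ and sends $t$ into $tA$. Let $\pi_L(\phi)$ be its restriction to $A$, and define $\pi_R(\phi)$ likewise using $At$. The homomorphisms $\pi_L,\pi_R\colon\Stab^0(S)\to\Aut(A)$ lift the restriction to $\Out(A)$. Their kernels are $R_t(A)$ and $L_t(A)$ respectively, and
\begin{equation}\label{eq:conj}
\phi L_t(u)\phi^{-1}=L_t(\pi_L(\phi)(u)),\qquad \phi R_t(u)\phi^{-1}=R_t(\pi_R(\phi)(u)).
\end{equation}

\begin{lemma}\label{lem:twist}
Let $Q\subseteq A$ be a nonabelian subgroup.
\begin{enumerate}
\item A conjugacy class of $F_N$ is fixed by $L_t(Q)$ if and only if it meets $A$.
\item The only twist group containing $L_t(Q)$ is $L_t(A)$.
\item The centralizer of $L_t(Q)$ in $\Out(F_N)$ consists of those $\phi\in\Stab^0(S)$ for which $\pi_L(\phi)$ fixes $Q$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A class that misses $A$ has a cyclically reduced form $t^{\epsilon_1}a_1\cdots t^{\epsilon_m}a_m$ with $a_i\in A$, unique up to cyclic permutation. The twist $L_t(u)$ replaces $a_i$ by $a_iu$, $u^{-1}a_i$, $u^{-1}a_iu$ or $a_i$, according as $(\epsilon_i,\epsilon_{i+1})$ is $(+,+)$, $(-,-)$, $(-,+)$ or $(+,-)$. One of the first three cases occurs. The corresponding syllable takes infinitely many values as $u$ runs over $Q$; in the third case this is because $a_i\ne1$ has cyclic centralizer. This proves (1).

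A corank one free factor whose elements are all conjugate into $A$ is conjugate to $A$. So $L_t(Q)$ determines $S$, by (1). As $K\cap K^*=1$, this gives (2), and shows that the centralizer lies in $\Stab^0(S)$. Now (3) follows from \eqref{eq:conj}.
\end{proof}

\subsection{Real trees}

Let $G$ be a free group of finite rank $r\ge2$, with word metric $d$ and cyclically reduced length $\|\cdot\|$. A \emph{$G$-tree} is an $\R$-tree $T$, not a point, with a minimal isometric action of $G$. Its translation length function is denoted by $\ell_T$. We say that $T$ is a \emph{limit tree} of a subgroup $P\subseteq\Out(G)$ if there are $\phi_n\in P$ and $\lambda_n\to\infty$ with
\[\ell_T(g)=\lim_n\|\phi_n(g)\|/\lambda_n\qquad\text{for all }g\in G.\]
Every conjugacy class fixed by $P$ is then elliptic in $T$. We quote the following.

\begin{enumerate}[(T1)]
\item (\cite{CM,Pau88,CL}.) If $P$ is infinite, its limit trees form a nonempty compact $P$-invariant subset of the boundary of projectivized Outer space. They are very small; in particular their arc stabilizers are trivial or maximal cyclic. A very small $G$-tree is determined by its length function. For suitable representatives $\alpha_n$ of $\phi_n$, the group $G$ acts through $(\alpha_n)$ on the asymptotic cone $\lim_\omega(G,1,d/\lambda_n)$, and $T$ is the minimal subtree of this action.

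\item (\cite[Theorem~1]{Lev94}, \cite[Lemma~4.2]{LL}.) A very small $G$-tree $T$ is a graph of actions, whose edges are the maximal arcs with no interior branch point and whose vertex trees have dense orbits. If $T$ is not simplicial, collapsing these edges gives a $G$-tree $\overline T$ with dense orbits and trivial arc stabilizers. In such a tree, branch points are dense in every arc.

\item (\cite[Theorem~III.2]{GaL}.) Let $T$ be a $G$-tree with trivial arc stabilizers. For $x\in T$, let $r_x$ be the rank of $G_x$ and let $v_x\ge1$ be the number of $G_x$-orbits of directions at $x$. Then $\sum_{x\in T/G}(2r_x+v_x-2)\le2r-2$, and all terms are nonnegative. Hence there are finitely many orbits of directions at branch points, and
\begin{equation}\label{eq:index}
\sum_{x\in T/G,\ r_x\ge2}(r_x-1)\le r-2.
\end{equation}

\item (\cite[Corollary~5.4]{Gui}.) A \emph{length measure} on a tree is a family of finite Borel measures on its arcs, compatible with restriction. On a very small $G$-tree with dense orbits, there are finitely many ergodic nonatomic $G$-invariant length measures up to scaling, and every nonatomic $G$-invariant length measure is a sum of ergodic ones.
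\end{enumerate}

\section{Rigidity of the graph of loop splittings}\label{sec:graph}

\emph{We show that an automorphism of $\ens$ agrees with an element of $\Out(F_N)$ near each rose, and that this element is unchanged by a Nielsen move.}

\medskip

The vertices of $\ens$ are the loop splittings. Two of them are adjacent if they have a common refinement whose quotient graph is a two-petal rose.

A loop splitting $S$ has a nonzero class $[S]\in H^1(F_N;\Z/2)$, which counts crossings of its edge. Finitely many pairwise compatible one-edge splittings are the one-edge collapses of a single splitting \cite[Proposition~A.17]{GL}. For loop splittings, the quotient graph has one vertex exactly when their classes are linearly independent. In particular, two loop splittings are adjacent if and only if they are compatible and have different classes.

By a \emph{rose} we mean the clique $R=\{S_1,\dots,S_N\}$ given by a basis, where the vertex group of $S_i$ is generated by the $x_j$ with $j\ne i$. The outer automorphisms fixing every $S_i$ are the products of the inversions $x_i\mapsto x_i^{-1}$. The other one-edge splittings compatible with all the $S_i$ correspond to the partitions of the $2N$ half-edges into two sets of size at least $2$. Two of them are compatible if and only if a side of one partition is disjoint from a side of the other \cite[Section~2]{CV}.

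The \emph{type} of such a splitting $S$ is the set $I$ of indices whose two half-edges it separates. Then $[S]=\sum_{i\in I}[S_i]$, so $S$ lies in the link of $R$ exactly when $|I|\ge2$. If $e,e'$ are half-edges of different petals, we write $S(e,e')$ for the splitting with side $\{e,e'\}$, and call it a \emph{Nielsen splitting} of $R$.

\begin{theorem}[{\cite[Theorem~3.5]{HW}}]\label{thm:graph}
Every automorphism $\theta$ of $\ens$ is induced by a unique element of $\Out(F_N)$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\theta$ preserves roses.} A rose has finite link. Any other clique of size $N$ defines a splitting with a nontrivial vertex group $G_v=G'\ast\langle a\rangle$. Blow up $a$ to a loop at $v$. The new loop splitting $S$ is in the link of the clique. So are its images under the powers of the twist by $a$ about a half-edge $e$ at $v$. These images are distinct: their classes in $H^1(F_N;\Z)$ are $\pm([S]+n[e])$, and $[S],[e]$ are independent. Thus roses are the cliques of size $N$ with finite link.

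\emph{Step 2: for each rose $R$, a unique $g_R\in\Out(F_N)$ agrees with $\theta$ on $R$ and on its Nielsen splittings.} Uniqueness holds because a product of inversions fixing $S(e,e')$ inverts neither of the two petals involved. For existence, Step~1 allows us to assume that $\theta$ fixes each $S_i$. Then $\theta$ preserves types, since $i$ is in the type of $S$ exactly when replacing $S_i$ by $S$ gives a rose.

Let $S$ have type $\{i,j\}$. If $S$ is Nielsen, then for every pair $\{k,l\}$ disjoint from $\{i,j\}$, it is adjacent to a splitting of type $\{k,l\}$ in the link of $R$, namely any Nielsen one. If $S$ is not Nielsen, it has whole petals $k$ and $l$ on opposite sides, and it crosses every partition of type $\{k,l\}$. Hence $\theta$ preserves the set of Nielsen splittings.

Fix $i$. Nielsen splittings of types $\{i,j\}$ and $\{i,k\}$, with $j\ne k$, are nonadjacent exactly when they use the same half-edge of petal $i$. As $N\ge3$, this relation has two connected components, one for each half-edge. After composing with inversions, $\theta$ preserves both components for every $i$. It then fixes every Nielsen splitting.

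\emph{Step 3: $g_R$ does not depend on $R$.} Let $e_i,\bar e_i$ be the half-edges of petal $i$, and let $R'$ be obtained from $R$ by replacing $S_1$ with $S'=S(e_1,e_2)$. Then $g_{R'}^{-1}g_R$ fixes each member of $R'$, so it is a product of inversions of $R'$. It fixes $S_1$, which is a Nielsen splitting of $R'$ involving the petals $S'$ and $S_2$. For $k\ge3$ it fixes $S(\bar e_2,e_k)$, which is a Nielsen splitting of both roses and involves $S_k$. So it inverts no petal, and $g_R=g_{R'}$.

The move from $R$ to $R'$ is an elementary Nielsen transformation of the basis, and these moves connect all roses by Nielsen's theorem \cite[Chapter~I]{LS}. Since every vertex lies in a rose, the theorem follows.
\end{proof}

\section{Limit trees of commuting subgroups}\label{sec:limit}

\emph{Here $G$ is a free group of rank $r\ge2$ and $P\subseteq\Out(G)$ is infinite. We examine how the limit trees of $P$ constrain the groups that commute with $P$.}

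\begin{lemma}[Paulin]\label{lem:paulin}
Let $T$ be a limit tree of $P$, and let $\beta\in\Aut(G)$ represent an element $\psi$ that centralizes $P$. There is a bi-Lipschitz homeomorphism $h$ of $T$ with $h(gx)=\beta(g)h(x)$ for all $g\in G$ and $x\in T$.
\end{lemma}

\begin{proof}
We use the notation of (T1). The bijection $\beta$ of $(G,d)$ is bi-Lipschitz, so it induces a bi-Lipschitz homeomorphism of the asymptotic cone. This conjugates the action through $(\alpha_n)$ to the action through $(\beta\alpha_n)$, and so maps $T$ onto the minimal subtree $T'$ of the second action. We have
\[\ell_{T'}(g)=\lim\|\psi\phi_n(g)\|/\lambda_n=\lim\|\phi_n\psi(g)\|/\lambda_n=\ell_T(\beta(g)).\]
Thus $T'$ is equivariantly isometric to $T$ with its action twisted by $\beta$.
\end{proof}

\begin{lemma}\label{lem:baire}
If all limit trees of $P$ are simplicial, then a finite-index subgroup of $P$ preserves the splitting underlying one of them.
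\end{lemma}

\begin{proof}
Let $X$ be a minimal nonempty compact $P$-invariant set of projective limit trees. There are countably many splittings with trivial or cyclic edge groups. Each defines a compact simplex of projective trees, by assigning nonnegative lengths to its edges, and these simplices cover $X$. By Baire's theorem, one of them contains a nonempty open subset of $X$. By minimality and compactness, finitely many $P$-translates of this subset cover $X$. Hence only finitely many splittings underlie points of $X$, and $P$ permutes them.
\end{proof}

\begin{lemma}\label{lem:wild}
Suppose that $P$ has a nonsimplicial limit tree. Let $E_1,\dots,E_s\subseteq\Out(G)$ be nonabelian free groups that centralize $P$, where $s\ge0$. There are a $G$-tree $U$ with trivial arc stabilizers, and a noncyclic subgroup $H\subseteq G$ that is not elliptic in $U$, such that:
\begin{enumerate}
\item every conjugacy class fixed by $P$ is elliptic in $U$;
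\item each $E_j$ has a nonabelian subgroup that preserves $U$ and fixes every conjugacy class meeting $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a nonsimplicial limit tree, and let $\overline T$ be given by (T2). By (T4), the Lebesgue measure of $\overline T$ has a nonzero ergodic summand $\mu$. Let $U$ be the metric quotient of $\overline T$ for the pseudo-distance $\mu([x,y])$. The map $\overline T\to U$ is $1$-Lipschitz, and preimages of subtrees are subtrees. So $U$ is a $G$-tree with dense orbits and $\ell_U\le\ell_T$, which gives (1). An element fixing two points of $U$ fixes the bridge between their preimages, so arc stabilizers in $U$ are trivial.

The homeomorphisms of Lemma~\ref{lem:paulin} descend to $\overline T$, where they permute the ergodic measures. So $E_j$ permutes the finitely many corresponding projective length functions. A finite-index subgroup of $E_j$ therefore rescales $\ell_U$, and its commutator subgroup preserves $\ell_U$. Every automorphism $\beta$ representing an element of the latter group is realized by a $\beta$-equivariant isometry $I_\beta$ of $U$. By (T3), we may replace $E_j$ by a two-generator nonabelian subgroup that also preserves each orbit of directions at branch points.

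Fix a direction at a branch point. Each of the $2s$ generators has a representative $\beta$ such that $I_\beta$ fixes this direction. These finitely many isometries then fix a nondegenerate arc $J$ pointwise. Let $H$ be the common fixed subgroup of the chosen representatives, so that (2) holds.

If $g\in G$ maps a nondegenerate subarc $J'\subseteq J$ into $J$, then for $z\in J'$ we have
\[\beta(g)z=\beta(g)I_\beta(z)=I_\beta(gz)=gz.\]
As arc stabilizers are trivial, $g\in H$. Now orient $J$. Any subarc contains infinitely many branch points, so by (T3) the forward directions at two of them are in the same orbit. An element $g$ sending one to the other lies in $H$, and is hyperbolic with translation length equal to the distance between the two points. Thus $H$ contains hyperbolic elements of arbitrarily small translation length, so it is neither elliptic nor cyclic.
\end{proof}

\begin{lemma}\label{lem:count}
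Let $G$ act on $\R$-trees $U_1,\dots,U_m$ with trivial arc stabilizers. Let $H_1,\dots,H_m$ be noncyclic subgroups such that $H_i$ is elliptic in $U_j$ for all $j>i$, but is not elliptic in $U_i$. Then $m\le r-1$.
\end{lemma}

\begin{proof}
We argue by induction on $r$, and may assume that $U_m$ is minimal. After conjugation, each $H_i$ with $i<m$ lies in one of the groups $G_x$ of \eqref{eq:index} for the tree $U_m$. These have rank less than $r$, so by induction $G_x$ contains at most $r_x-1$ of the $H_i$. Hence $m-1\le r-2$.
\end{proof}

\section{Maximal direct products of free groups}\label{sec:products}

\emph{We show that, after passing to subgroups of its factors, a product of $2N-4$ nonabelian free groups in $\Out(F_N)$ consists of twists about the petals of a rose.}

\medskip

Let $D=D_1\times\dots\times D_k$ be a direct product of nonabelian free groups. To \emph{shrink} $D$ is to replace each $D_i$ by a nonabelian subgroup. By shrinking, we can move $D$ into any given finite-index subgroup of it.

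Let $\pi$ be a homomorphism defined on $D$. Nontrivial normal subgroups of $D_i$ are nonabelian, so after shrinking, $\pi$ is either trivial or injective on each factor. It is then injective on the product of the factors of the second kind, because a normal subgroup of that product meeting each factor trivially is central. In particular, the maximal number $\pr$ of factors of such a product in a group is subadditive in extensions, as in \cite[Lemma~6.3]{HW}.

The next lemma is well known; for $\Aut(F_2)$ it is due to Gordon \cite{Gor}.

\begin{lemma}\label{lem:small}
Neither $\GL_3(\Z)$ nor $\Aut(F_2)$ contains a product $D_1\times D_2$ of two nonabelian free groups.
\end{lemma}

\begin{proof}
In the first case, take a composition series of $\mathbb{C}^3$ as a $(D_1\times D_2)$-module. At most one quotient has dimension greater than $1$. If there is one, it is a tensor product of prime dimension, so some $D_i$ acts on it by scalars. Thus some $D_i$ is triangularizable, which is absurd.

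In the second case, $\Out(F_2)=\GL_2(\Z)$ is virtually free, so one factor, say $D_1$, contains the conjugations by a nonabelian subgroup $Q\subseteq F_2$. Then $D_2$ fixes $Q$ pointwise, so it embeds in $\GL_2(\Z)$, and its image contains a hyperbolic matrix. The corresponding pseudo-Anosov class of the punctured torus fixes only peripheral conjugacy classes. But $Q$ contains nonperipheral elements.
\end{proof}

\begin{lemma}\label{lem:ia}
Let $B\subseteq F_N$ be a subgroup of rank $2$. The automorphisms of $F_N$ that preserve $B$ and act trivially on $H_1(F_N;\Z)$ have virtually cyclic image in $\Out(B)$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the last term of the lower central series of $F_N$ that contains $B$. Our automorphisms act trivially on the free abelian group $\gamma_n/\gamma_{n+1}$, in which $B$ has nontrivial image. So they all fix a nonzero vector of $H^1(B;\Z)\cong\Z^2$.
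\end{proof}

\begin{proposition}\label{prop:splitting}
Let $D\subseteq\Out(F_N)$ be a direct product of $k\ge2N-4$ nonabelian free groups. After shrinking, $D$ preserves a one-edge free splitting.
\end{proposition}

\begin{proof}
If $N=3$, we use Lemma~\ref{lem:small} to shrink and reorder so that $D_1\subseteq\IA_3$.

\emph{Step 1: a maximal cyclic splitting.} Call a splitting \emph{cyclic} if all its edge stabilizers are maximal cyclic subgroups of $F_N$. We allow it to be a point. By Euler characteristic, the ranks $r_v\ge1$ of its vertex groups satisfy
\begin{equation}\label{eq:euler}
\sum_v(r_v-1)=N-1.
\end{equation}
In the quotient graph, vertices with cyclic group have valence at least $3$, there are at most $N-1$ other vertices, and the first Betti number is at most $N$. So the number of edges is bounded in terms of $N$.

Among the cyclic splittings preserved by some shrinking of $D$, choose $S$ with the most edge orbits, and shrink so that $D\subseteq\Stab^0(S)$. In a nonabelian free group, finitely many nontrivial normal subgroups have nonabelian intersection. Therefore, by (S1), each $D_i$ embeds in $\Out(G_v)$ for some vertex $v$.

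Suppose that $N\ge4$. Then $k>N-1$, so \eqref{eq:euler} gives a vertex group $G=G_v$ of rank $r\ge2$ such that $r$ of the factors, say $D_1,\dots,D_r$, embed in $\Out(G)$. If $N=3$, Lemma~\ref{lem:ia} shows that the vertex group $G=G_v$ on which $D_1$ acts faithfully has rank $3$. By \eqref{eq:euler} all other vertex groups are cyclic, so $D_2$ embeds in $\Out(G)$ as well. In both cases we view these factors as subgroups of $\Out(G)$.

\emph{Step 2: one of these factors has a nonabelian subgroup $P$ whose limit trees are all simplicial.} Assume not.

If $N\ge4$, apply Lemma~\ref{lem:wild} to $D_1,\dots,D_r$ in turn, each time shrinking the later factors as in its second conclusion. We obtain pairs $(U_i,H_i)$ for $1\le i\le r$. When $j>i$, the group $D_j$ fixes every conjugacy class meeting $H_i$, so $H_i$ is elliptic in $U_j$. This contradicts Lemma~\ref{lem:count}.

If $N=3$, we use $D_1$ twice. Apply Lemma~\ref{lem:wild} to $D_1$, shrinking $D_2$, and then to $D_2$, shrinking $D_1$. This gives $(U_1,H_1)$ and $(U_2,H_2)$, with $H_1$ contained in a point stabilizer $G_x$ of $U_2$. By \eqref{eq:index}, $G_x$ has rank $2$ and is the only noncyclic point stabilizer up to conjugacy. Since $D_1$ preserves $U_2$, it maps to $\Out(G_x)$, and by Lemma~\ref{lem:ia} we can shrink it into the kernel. Now $D_1$ fixes every conjugacy class meeting $H_1$ or $H_2$. Applying Lemma~\ref{lem:wild} to $D_1$ gives a third pair $(U_3,H_3)$, which again contradicts Lemma~\ref{lem:count}.

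\emph{Step 3: refining $S$.} By Lemma~\ref{lem:baire}, a finite-index subgroup of $P$ preserves the splitting $T$ of $G$ underlying some limit tree of $P$. Shrink the factor containing $P$ to this subgroup. The other factors preserve $T$ by Lemma~\ref{lem:paulin}, so $D$ preserves $T$.

Let $e$ be an edge of $S$ at $v$. Then $P$ preserves the $G$-conjugacy class of $G_e$, so $G_e$ is elliptic in $T$. As $G_e$ is maximal cyclic and self-normalizing, it fixes at most one edge in each $G$-orbit of edges of $T$. So its fixed subtree is finite. Blow up $v$ to $T$, attaching each $e$ at the center of this subtree, and extend equivariantly.

The construction is canonical, so the resulting splitting $\widehat S$ is $D$-invariant. It has more edge orbits than $S$. Its edge stabilizers are trivial or maximal cyclic in $F_N$, because $G$ is closed under taking roots. By the choice of $S$, some edge of $\widehat S$ has trivial stabilizer. Shrink $D$ into $\Stab^0(\widehat S)$ and collapse all the other edge orbits.
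\end{proof}

Given a basis $a,b,t_1,\dots,t_{N-2}$ of $F_N$, put $B=\langle a,b\rangle$, and define $L_{t_i}$ and $R_{t_i}$ using the free factor generated by the basis elements other than $t_i$. The $2N-4$ groups $L_{t_i}(B)$ and $R_{t_i}(B)$ generate their direct product. We call them the \emph{standard factors} of the basis.

\begin{theorem}\label{thm:products}
Let $D\subseteq\Out(F_N)$ be a direct product of $k\ge2N-4$ nonabelian free groups. Then $k=2N-4$. After shrinking, there is a basis of $F_N$ each of whose standard factors contains exactly one factor of $D$.
\end{theorem}

\begin{proof}
We argue by induction on $N$. For $2\le n<N$ we have $\pr(\Aut(F_n))\le2n-3$, by Lemma~\ref{lem:small} if $n=2$, and by induction and subadditivity otherwise.

By Proposition~\ref{prop:splitting}, we may assume that $D\subseteq\Stab^0(S)$ for a one-edge free splitting $S$. If $S$ is a free product of two nonabelian groups, then (S2) gives $k\le2N-6$, which is false. So $D$ preserves the conjugacy class of a corank one free factor $A$, and we may take $S$ to be the loop splitting of $F_N=A\ast\langle t\rangle$.

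The kernel of $\pi_R$ is the free group $L_t(A)$, and $\pr(\Aut(A))\le2N-5$. Hence $k=2N-4$, and after shrinking, one factor has the form $D_1=L_t(Q_1)$. In the same way another has the form $D_2=R_t(Q_2)$. This finishes the proof when $N=3$.

Let $N\ge4$, and let $D'$ be the product of the other $2N-6$ factors. The centralizer of $D_1\times D_2$ in $L_t(A)\times R_t(A)$ is trivial, so $D'$ embeds in $\Out(A)$. By induction, after shrinking, the images of its factors lie in the respective standard factors of a basis $a,b,t_1,\dots,t_{N-3}$ of $A$.

By \eqref{eq:conj}, $\pi_L(D')$ fixes $Q_1$ pointwise and $\pi_R(D')$ fixes $Q_2$ pointwise. By Lemma~\ref{lem:twist}(1), applied in $A$, no $t_i$ occurs in the cyclically reduced form of an element of $Q_1$ or $Q_2$. Therefore $Q_1\subseteq uBu^{-1}$ and $Q_2\subseteq vBv^{-1}$ for some $u,v\in A$. Replacing $t$ by $u^{-1}tv$, we may assume that $Q_1,Q_2\subseteq B$.

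Let $\psi$ belong to a factor of $D'$. Its image in $\Out(A)$ is represented by a transvection $\tau$ of some $t_i$ by an element of $B$. Both $\tau$ and $\pi_L(\psi)$ fix the nonabelian group $Q_1$ pointwise, and they differ by an inner automorphism, so they are equal. Likewise $\pi_R(\psi)=\tau$. So $\psi$ has a representative that acts as $\tau$ on $A$ and fixes $t$. The basis $a,b,t_1,\dots,t_{N-3},t$ is as required.
\end{proof}

\section{Characterizing twist groups}\label{sec:twists}

\emph{We show that a commensuration permutes the twist groups, and hence the vertices of $\ens$.}

\medskip

From now on $\Gamma$ is as in Theorem~\ref{thm:1} or Theorem~\ref{thm:2}, and $f\colon\Gamma_1\to\Gamma_2$ is an isomorphism between finite-index subgroups of $\Gamma$. Both $\Gamma_1$ and $\Gamma_2$ satisfy $(*)$, including when $N=3$.

\begin{lemma}\label{lem:centralizer}
Let $K$ be a twist group, and let $M$ be a nontrivial normal subgroup of $\Gamma_i\cap K$. The centralizer of $M$ in $\Out(F_N)$ is $K^*$.
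\end{lemma}

\begin{proof}
We first make an observation. If an automorphism $\alpha$ of a free group fixes pointwise a nontrivial normal subgroup of a nonabelian subgroup $Q$, then it fixes $Q$ pointwise. Indeed, for $q\in Q$ the element $q^{-1}\alpha(q)$ centralizes that normal subgroup, which is nonabelian.

Write $K=L_t(A)$ and $\Gamma_i\cap K=L_t(Q)$. By the observation and Lemma~\ref{lem:twist}(3), it suffices to show that any $\alpha\in\Aut(A)$ fixing $Q$ pointwise is the identity.

If $N=3$, then $Q$ contains a power of each element of $[A,A]$. Roots are unique, so $\alpha$ fixes $[A,A]$ pointwise, and the observation gives $\alpha=1$.

If $N\ge4$, let $B$ be a rank $2$ free factor of $A$. The group $B\cap\alpha(B)$ is a free factor of both $B$ and $\alpha(B)$, and it is nonabelian by $(*)$. So $\alpha(B)=B$. Every rank $1$ free factor of $A$ is the intersection of two of rank $2$, so $\alpha(x)=x^{\pm1}$ for every primitive $x$. Applying this to $x$, $y$ and $xy$, for distinct elements $x,y$ of a basis, shows that the sign is always $+$.
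\end{proof}

\begin{proposition}\label{prop:vertices}
For every twist group $K$, there is a unique twist group $K'$ with $f(\Gamma_1\cap K)=\Gamma_2\cap K'$. Moreover $f(\Gamma_1\cap K^*)=\Gamma_2\cap K'^*$.
\end{proposition}

\begin{proof}
Uniqueness is Lemma~\ref{lem:twist}(2). Choose a basis such that $K$ contains one of its standard factors. By $(*)$, the intersections of $\Gamma_1$ with the standard factors generate a direct product $D$ of $2N-4$ nonabelian free groups. Theorem~\ref{thm:products}, applied to $f(D)$, gives a nonabelian subgroup $E\subseteq\Gamma_1\cap K$ and a twist group $K'$ with $f(E)\subseteq K'$.

Let $C$ be the centralizer of $E$ in $\Gamma_1$, so that $f(C)$ is the centralizer of $f(E)$ in $\Gamma_2$. By Lemma~\ref{lem:twist}(3), both
\[M_1=\Gamma_1\cap K^*\qquad\text{and}\qquad M_2=f^{-1}(\Gamma_2\cap K'^*)\]
are nontrivial normal subgroups of $C$. If they had trivial intersection they would commute, and Lemma~\ref{lem:centralizer} would give $M_2\subseteq K$. This is impossible, since $M_2$ centralizes the nonabelian subgroup $E$ of the free group $K$.

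So $M=M_1\cap M_2$ is nontrivial and normal in both $M_1$ and $M_2$. By Lemma~\ref{lem:centralizer}, the centralizer of $M$ in $\Gamma_1$ is $\Gamma_1\cap K$, and that of $f(M)$ in $\Gamma_2$ is $\Gamma_2\cap K'$. This proves the first assertion. Taking centralizers once more proves the second.
\end{proof}

We thus obtain a map $f_*$ on loop splittings, which sends the splitting of $K$ to that of $K'$. It is a bijection, with inverse $(f^{-1})_*$. The uniqueness of $K'$ gives
\begin{equation}\label{eq:equiv}
f_*(\gamma S)=f(\gamma)f_*(S)\qquad\text{for all }\gamma\in\Gamma_1.
\end{equation}

\section{Characterizing adjacency}\label{sec:edges}

\emph{We check that $f_*$ is a graph automorphism. This is immediate in rank at least $4$, and needs one computation in rank $3$.}

\subsection{Rank at least $4$}

\begin{proposition}\label{prop:edges4}
If $N\ge4$, then $f_*$ is an automorphism of $\ens$.
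\end{proposition}

\begin{proof}
Two adjacent loop splittings are dual to $t_1$ and $t_2$ for some basis $a,b,t_1,\dots,t_{N-2}$. Let $D$ be the product of the intersections of $\Gamma_1$ with its standard factors. By Theorem~\ref{thm:products} applied to $f(D)$, and Lemma~\ref{lem:twist}(2), the images of the two splittings under $f_*$ belong to a common rose. They are distinct, so they are adjacent. The same applies to $f^{-1}$.
\end{proof}

\subsection{Rank $3$}

Let $S$ be a loop splitting with twist groups $K$ and $K^*$. We define a subgroup $W_i(S)\subseteq K\times K^*$ as follows.
\begin{itemize}
\item If $\Gamma=\IA_3$, let $W_i(S)=\Gamma_i\cap\Stab(S)$. This lies in $K\times K^*$ because $\Out(F_2)$ acts faithfully on homology.
\item If $\Gamma$ contains a power of every Dehn twist, let $W_i(S)=(\Gamma_i\cap K)\times(\Gamma_i\cap K^*)$.
\end{itemize}
By \eqref{eq:equiv} and Proposition~\ref{prop:vertices}, in both cases $f(W_1(S))=W_2(f_*S)$. So the following criterion shows that $f_*$ is an automorphism of $\ens$.

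\begin{proposition}\label{prop:edges3}
Let $S'\ne S$ be a loop splitting, and let $I=W_i(S)\cap W_i(S')$. Then $S$ and $S'$ are adjacent if and only if $I\ne1$ and $I\cap K=I\cap K^*=1$.
\end{proposition}

\begin{proof}
Let $A$ and $A'$ be vertex groups of $S$ and $S'$. If the splittings are adjacent, we may take $A=\langle a,b\rangle$ and $A'=\langle a,t\rangle$ for a basis $a,b,t$. The automorphisms $t\mapsto a^mta^{-m}$ and $b\mapsto a^{-m}ba^m$ have the same outer class, which lies in $I$ for a suitable $m\ge1$. Also $W_i(S')$ fixes the conjugacy class of $t$, and no nontrivial element of $K$ or $K^*$ does.

Conversely, suppose that $I$ satisfies the criterion. Write $F_3=A\ast\langle t\rangle$ and take $1\ne\psi=L_t(u)R_t(v)\in I$. Then $u,v\ne1$. Let $\hat u$ and $\hat v$ generate their centralizers.

As $\psi\in W_i(S')$, it has a representative $\alpha$ that fixes $A'$ pointwise. The $\alpha$-equivariant automorphism of the tree $S$ commutes with $A'$. Since $A'$ is nonabelian and not elliptic in $S$, it contains two hyperbolic elements with disjoint axes, and this automorphism fixes the bridge between them. After conjugating $A'$, we may assume that it fixes the edge from $A$ to $tA$. Then $\alpha$ preserves $A$ and sends $t$ into $tA$, so
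\[\alpha(x)=u^{-1}xu\quad(x\in A),\qquad\alpha(t)=tvu.\]
We use below that $A'$, being a free factor of rank $2$, is not properly contained in any two-generator subgroup.

\emph{Case 1: $v=c^{-1}u^{-1}c$ for some $c\in A$.} Replacing $t$ by $tc^{-1}$, we get $\alpha(t)=t$. The fixed subgroup of $\alpha$ is then $\langle\hat u,t\rangle$, so $A'=\langle\hat u,t\rangle$. Hence $\hat u$ is primitive, and $A=\langle\hat u,b\rangle$ for some $b$. The basis $\hat u,b,t$ shows that $S$ and $S'$ are adjacent.

\emph{Case 2: $v$ is not conjugate to $u^{-1}$.} In a reduced word $a_0t^{\epsilon_1}a_1\cdots t^{\epsilon_m}a_m$, the automorphism $\alpha$ replaces $a_j$ by $pa_jq$. Here $p=v$ if $a_j$ follows $t$, and $p=u^{-1}$ otherwise; and $q=v^{-1}$ if $a_j$ precedes $t^{-1}$, and $q=u$ otherwise. The equation $pa_jq=a_j$ forces $(p,q)$ to be $(u^{-1},u)$ or $(v,v^{-1})$. So every fixed word lies in $\langle\hat u,t\hat vt^{-1}\rangle$, and $A'$ equals this group.

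If $\Gamma=\IA_3$, then $uv\in[A,A]$. So $\hat u$ and $t\hat vt^{-1}$ are linearly dependent in homology, which is impossible for a basis of a free factor.

If $\Gamma$ contains a power of every Dehn twist, note that $L_t(u)$ acts on $A'$ as conjugation by $u$. Its square therefore lies in the product of the two twist groups of $S'$, and a further power lies in $W_i(S')$. This power is a nontrivial element of $I\cap L_t(A)$, a contradiction. So Case~2 does not occur.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\emph{It remains to combine the action on $\ens$ with the rigidity of this graph.}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
Let $f\colon\Gamma_1\to\Gamma_2$ be an isomorphism between finite-index subgroups of $\Gamma$. By Section~\ref{sec:edges}, $f_*$ is an automorphism of $\ens$. By Theorem~\ref{thm:graph}, it is induced by some $g\in\Out(F_N)$. For $\gamma\in\Gamma_1$, equation \eqref{eq:equiv} says that $g\gamma$ and $f(\gamma)g$ act in the same way on $\ens$. The action is faithful, so $f(\gamma)=g\gamma g^{-1}$.

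In particular $g\in\Comm_{\Out(F_N)}(\Gamma)$, and the map $\Comm_{\Out(F_N)}(\Gamma)\to\Comm(\Gamma)$ is onto. An element of its kernel centralizes a finite-index subgroup of $\Gamma$. By Lemma~\ref{lem:centralizer}, it lies in both $K^*$ and $K$ for any twist group $K$, so it is trivial.
\end{proof}

\end{document}
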